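\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sol}{\operatorname{Sol}}

\begin{document}

\title[Gevrey solutions as expansions of integrals]{Gevrey solutions as expansions of hypergeometric integrals: a short proof for one row matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro-Jim\'enez and Granger proved that the Gevrey solutions of the hypergeometric system of a one row matrix are asymptotic expansions of integral solutions. We give a short, self-contained proof of their theorem, for every parameter and every direction of expansion. A recurrence on Taylor coefficients bounds the dimension of the solution space, and one Gamma integral shows that explicit paths reach this bound.
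\end{abstract}

\maketitle

\section{Introduction}

The hypergeometric systems of Gelfand, Graev, Kapranov and Zelevinsky \cite{GGZ,GZK} can be solved both by series and by integrals. When the system is irregular some of the series diverge, and one would like to recover them as asymptotic expansions of the integrals. This note deals with that question for matrices with one row.

We use the following notation throughout. Let $n\geq2$, let $A=(a_1,\dots,a_n)$ be a row of integers with $0<a_1<\dots<a_n$ and $\gcd(a_1,\dots,a_n)=1$, and let $\beta\in\CC$. We put
\[
a=a_{n-1},\qquad b=a_n,\qquad \chi=a_1x_1\partial_1+\dots+a_nx_n\partial_n .
\]
The integers $a$ and $b$ need not be coprime. The semigroup $\NN A=\{Au\mid u\in\NN^n\}$, where $0\in\NN$, contains all large integers. We call $\beta$ \emph{exceptional} if $\beta\in\ZZ\setminus\NN A$. On $X=\CC^n$, the hypergeometric system $\cM_A(\beta)$ is the $\cD_X$-module given by the binomial equations and the Euler equation
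\begin{equation}\label{system}
\partial^u\varphi=\partial^v\varphi\quad(u,v\in\NN^n,\ Au=Av),\qquad(\chi-\beta)\varphi=0 .
\end{equation}
We write $Y$ for the hyperplane $x_n=0$ and $Z$ for the hyperplane $x_{n-1}=0$.

A.~Adolphson \cite{Ad} considered solutions given by integrals of exponential type. A.~Esterov and K.~Takeuchi \cite{ET} showed that, at generic points and for generic parameters, these integrals give all holomorphic solutions when taken along the rapid decay cycles of M.~Hien \cite{Hi}. The Gevrey solutions of \eqref{system} along $Y$ were described by M.-C.~Fern\'andez-Fern\'andez and F.-J.~Castro-Jim\'enez \cite{FC}. At a point of $Y\setminus Z$ and in order $s\geq b/a$ they form a space of dimension $a$.

F.-J.~Castro-Jim\'enez and M.~Granger \cite[Th.~4.8 and Rem.~4.9]{CG} proved that asymptotic expansion identifies this space with an $a$-dimensional space of cycles. The cycles are of rapid decay, apart from one half line when $\beta$ is exceptional. Their proof treats two variables first, by comparison with a basis of $\Gamma$-series. It then reaches $A$ through the auxiliary matrices $(1,a,b)$ and $(1,a_1,\dots,a_n)$, following the parameters at which the restriction maps fail to be bijective. It also needs the dimension formula of \cite{FC}, which rests on restrictions of $\cD$-modules and on a Cauchy--Kovalevskaya theorem for Gevrey series. The sequel \cite{CFG} treats a class of matrices with any number of rows, for generic $\beta$ and with the dimension taken from \cite{F}. Another approach, by Borel summation, applies under a condition on the Gevrey index \cite{CFKT}.

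Our purpose is to prove the theorem of Castro-Jim\'enez and Granger, for all $\beta$, using only elementary complex analysis. The idea is to look at the Taylor coefficients of a solution at a single point, in all the variables together. By the binomial equations they form one sequence, indexed by $\NN A$. At a point of $Y\setminus Z$ the Euler equation is a recurrence of order $a$ for this sequence, so there are at most $a$ independent solutions. For the expansion of an integral, at a point of the $x_{n-1}$-axis, the terms of large index are Gamma factors times values of a polynomial of degree at most $a$. This gives $a$ independent solutions. We need no $\Gamma$-series, no auxiliary matrix and no result on $\cD$-modules, and the dimension formula comes out as a consequence.

Several ingredients are borrowed. The shape of the paths, the regularised integral on the half line and the termwise expansion are those of \cite{CG}, and Lemma \ref{gamma} is a form of the computation made there for $n=2$. The directions in Lemma \ref{directions} are the one dimensional case of those chosen in \cite{CFG}. Counting solutions by their Taylor coefficients is done at nonsingular points, for a variant of the system, by L.~Borisov and R.~P.~Horja \cite{BH}. Matching a recurrence with the same number of contour integrals is also a familiar method for semiclassical moment functionals; see \cite{Be} and the references given there. What we add is the observation that these tools, used at a singular point, prove the whole theorem.

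The note is arranged as follows. Section 2 bounds the dimension of the solution space. Section 3 constructs the paths and expands the integrals. Section 4 shows that the expansions are independent and concludes with the main result, Theorem \ref{main}.

\section{Formal and Gevrey solutions of the system}

We write $x=(y,x_n)$ with $y=(x_1,\dots,x_{n-1})$ and identify $Y$ with $\CC^{n-1}$. A germ at $p\in Y$ of the sheaf $\cO_{\widehat{X|Y}}(s)$ of Gevrey series of order at most $s$ is a formal series $\sum_{m\geq0}f_m(y)x_n^m$ whose coefficients are holomorphic on one neighbourhood of $p$ and satisfy $|f_m|\leq C^{m+1}m!^{s-1}$ there, for some $C$. The stalk
\[
\Sol_p(s)=\cH om_{\cD_X}\bigl(\cM_A(\beta),\cO_{\widehat{X|Y}}(s)\bigr)_p
\]
is the space of those germs which satisfy \eqref{system}. Taylor expansion of the $f_m$ embeds it in the space of solutions of \eqref{system} in $\CC[[x-p]]$.

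\begin{proposition}\label{bound}
Let $p\in Y\setminus Z$. The solutions of \eqref{system} in $\CC[[x-p]]$ form a space of dimension at most $a$. In particular $\dim\Sol_p(s)\leq a$ for all $s$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a solution. By the binomial equations the number $\mu_k=(\partial^u\varphi)(p)$ depends only on $k=Au\in\NN A$, and these numbers determine $\varphi$. Applying $\partial^u$ to the Euler equation gives $(\chi+k-\beta)\partial^u\varphi=0$. We evaluate at $p$, where $p_n=0$, and obtain
\[
a\,p_{n-1}\,\mu_{k+a}=(\beta-k)\mu_k-\sum_{j=1}^{n-2}a_jp_j\,\mu_{k+a_j}\qquad(k\in\NN A).
\]
Here $p_{n-1}\neq0$, and all the indices on the right are smaller than $k+a$. By induction, $\varphi$ is determined by the $\mu_k$ for which $k\in\NN A$ and $k-a\notin\NN A$. Such a $k$ is the least element of $\NN A$ in its class modulo $a$, so there are at most $a$ of them. (They form the Ap\'ery set of $\NN A$ with respect to $a$.)
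\end{proof}

\section{Hypergeometric integrals and their expansions}

We fix two complex numbers $\xi,\eta$ of modulus $1$. They are arbitrary, and prescribe the directions of the variables $x_{n-1}$ and $x_n$. We put
\[
F(x,t)=\sum_{j=1}^nx_jt^{a_j},\qquad F_0(y,t)=\sum_{j=1}^{n-1}x_jt^{a_j},\qquad h_k(x)=\sum_{u\in\NN^n,\ Au=k}\frac{x^u}{u!}.
\]
Thus $e^F=\sum_kh_kt^k$, and the polynomial $h_k$ is nonzero exactly when $k\in\NN A$.

\subsection{Choice of the paths}\label{paths}
Choose $\alpha_0\in\RR$ with $\xi e^{ia\alpha_0}=-1$ and let $\alpha_\ell=\alpha_0+2\pi\ell/a$. For every $\ell$ we have
\begin{equation}\label{cos}
\Re(\xi t^a)=-|t|^a\cos\bigl(a(\arg t-\alpha_\ell)\bigr).
\end{equation}

\begin{lemma}\label{directions}
There are real numbers $\theta_0,\dots,\theta_a$, with $\theta_a=\theta_0+2\pi$, such that $|\theta_\ell-\alpha_\ell|<\frac{\pi}{2a}$ and $\Re(\eta e^{ib\theta_\ell})<0$ for all $\ell$.
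\end{lemma}

\begin{proof}
The connected components of $\{\theta\in\RR\mid\Re(\eta e^{ib\theta})\geq0\}$ have length $\pi/b$, so this set contains no interval of length $\pi/a$. This provides $\theta_0,\dots,\theta_{a-1}$, and $\theta_0+2\pi$ satisfies the conditions for $\ell=a$.
\end{proof}

By the lemma and \eqref{cos}, the open convex sectors
\begin{align*}
S_{n-1}&=\{z\in\CC\mid\Re(ze^{ia\theta_\ell})<0\text{ for all }\ell\},\\
S_n&=\{z\in\CC\mid\Re(ze^{ib\theta_\ell})<0\text{ for all }\ell\}
\end{align*}
contain $\xi$ and $\eta$ respectively. Let $U=\CC^{n-2}\times S_{n-1}$, a connected open subset of $Y\setminus Z$.

All paths are drawn on the Riemann surface of $\log t$, which fixes the determination of $t^{-\beta}$. For $0\leq\ell\leq a$, let $\lambda_\ell$ be the path which starts at $t_0=e^{i\theta_0}$, follows the unit circle from argument $\theta_0$ to argument $\theta_\ell$, and then goes radially to infinity. We set
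\[
\gamma_\ell=\lambda_\ell-\lambda_0\qquad(1\leq\ell\leq a).
\]
For $x\in U\times S_n$ both $e^F$ and $e^{F_0}$ decrease exponentially at the two ends of $\gamma_\ell$. In other words $\gamma_\ell$ is a \emph{rapid decay cycle} for both functions. If $\gamma$ is one of these paths $\lambda_\ell$ or $\gamma_\ell$, we put
\[
I_\gamma(x)=\int_\gamma t^{-\beta-1}e^{F(x,t)}\,dt .
\]
When $\beta$ is exceptional we also use the half line $\gamma_0=e^{i\theta_0}\cdot[0,+\infty[$, with the regularised integral of \cite{CG}:
\begin{equation}\label{halfline}
I_{\gamma_0}(x)=\int_{\gamma_0}t^{-\beta-1}\Bigl(e^{F(x,t)}-\sum_{0\leq k\leq\beta}h_k(x)t^k\Bigr)dt .
\end{equation}
The sum is empty if $\beta<0$.

\subsection{Asymptotic expansions}
Let $f$ be holomorphic on $U\times S_n$. We say that $\sum f_m(y)x_n^m$, with $f_m$ holomorphic on $U$, is the \emph{Gevrey expansion} of $f$ if for each compact $K\subset U$ there is a constant $C$ such that
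\begin{equation}\label{gevrey}
\Bigl|f(x)-\sum_{m<N}f_m(y)x_n^m\Bigr|\leq C^{N+1}N!^{\frac ba-1}|x_n|^N
\end{equation}
for all $N\geq0$, $y\in K$ and $x_n\in S_n$ with $|x_n|\leq1$. The series is then the asymptotic expansion of $f$ in the usual sense. Dividing by $|x_n|^N$ and letting $x_n\to0$ gives $|f_N|\leq C^{N+1}N!^{b/a-1}$ on $K$, so it is a section of $\cO_{\widehat{X|Y}}(b/a)$ over $U$. The Gevrey expansion of an entire function is its Taylor series in $x_n$.

\begin{lemma}\label{expansion}
Let $\lambda$ be one of the paths $\lambda_\ell$. Then $I_\lambda$ is holomorphic on $U\times S_n$ and has the Gevrey expansion
\begin{equation}\label{series}
\Phi_\lambda=\sum_{m\geq0}\frac{x_n^m}{m!}\int_\lambda t^{bm-\beta-1}e^{F_0(y,t)}\,dt .
\end{equation}
Both $I_\lambda$ and $\Phi_\lambda$ satisfy the binomial equations, and $\chi-\beta$ sends each of them to $-t_0^{-\beta}e^{F(x,t_0)}$.
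\end{lemma}

\begin{proof}
Let $K\subset U$ be compact. The leading term of $F_0$ is $x_{n-1}t^a$. By the definition of the sectors there are therefore $C_0,\delta>0$ such that
\[
|t^{-\beta-1}e^{F_0}|\leq C_0e^{-2\delta|t|^a}\quad\text{and}\quad\Re(x_nt^b)\leq|x_n|
\]
for $t\in\lambda$, $y\in K$ and $x_n\in S_n$. So $I_\lambda$ and the integrals in \eqref{series} are holomorphic, and can be differentiated under the integral sign.

For $\Re z\leq1$, Taylor's formula gives $|e^z-\sum_{m<N}z^m/m!|\leq e|z|^N/N!$. Taking $z=x_nt^b$, we bound the left side of \eqref{gevrey} by
\[
\frac{eC_0|x_n|^N}{N!}\;\sup_{r>0}\bigl(r^{bN}e^{-\delta r^a}\bigr)\int_\lambda e^{-\delta|t|^a}|dt| .
\]
The supremum equals $\bigl(\frac{bN}{a\delta e}\bigr)^{bN/a}$, which is at most $\bigl(\frac{b}{a\delta}\bigr)^{bN/a}N!^{b/a}$ because $(N/e)^N\leq N!$. This proves \eqref{gevrey}.

Finally we have the identities
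\begin{equation}\label{identities}
\begin{aligned}
\partial^u\bigl(t^{-\beta-1}e^F\bigr)&=t^{Au-\beta-1}e^F,\\
(\chi-\beta)\bigl(t^{-\beta-1}e^F\bigr)&=\partial_t\bigl(t^{-\beta}e^F\bigr).
\end{aligned}
\end{equation}
Integrating them along $\lambda$ gives the last assertion for $I_\lambda$. Expanding them in powers of $x_n$ and integrating each coefficient gives it for $\Phi_\lambda$.
\end{proof}

\begin{proposition}\label{solutions}
Let $\gamma$ be one of $\gamma_1,\dots,\gamma_a$, or $\gamma_0$ if $\beta$ is exceptional. Then $I_\gamma$ is a holomorphic solution of \eqref{system} on $U\times S_n$. It has a Gevrey expansion $\Phi_\gamma$, which is also a solution, and
\begin{equation}\label{moments}
(\partial^u\Phi_\gamma)(y,0)=\int_\gamma t^{Au-\beta-1}e^{F_0(y,t)}\,dt\qquad\text{if }Au>\Re\beta .
\end{equation}
\end{proposition}

\begin{proof}
For $\gamma=\lambda_\ell-\lambda_0$ this follows from Lemma \ref{expansion}: the two terms $-t_0^{-\beta}e^{F(x,t_0)}$ cancel, and \eqref{moments} is read off \eqref{series}.

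Now let $\beta$ be exceptional and $\gamma=\gamma_0$. The integrand of \eqref{halfline} is bounded near $0$. Since $h_\beta=0$, the subtracted terms $h_kt^{k-\beta-1}$ are integrable at infinity. Cut $\gamma_0$ into the segment $[0,t_0]$ and $\lambda_0$. The segment contributes $h_kt_0^{k-\beta}/(k-\beta)$ for each $k>\beta$. On $\lambda_0$ the subtracted terms contribute the same expression for each $k<\beta$. Hence
\[
I_{\gamma_0}=I_{\lambda_0}+H,\qquad H(x)=\sum_{v\in\NN^n}\frac{t_0^{Av-\beta}}{Av-\beta}\,\frac{x^v}{v!}.
\]
The function $H$ is entire, and $(\chi-\beta)H=t_0^{-\beta}e^{F(x,t_0)}$. The derivative $\partial^uH$ is the same series with $\beta-Au$ in place of $\beta$. It therefore depends only on $Au$, and equals $\int_0^{t_0}t^{Au-\beta-1}e^Fdt$ if $Au>\beta$. All the assertions now follow from Lemma \ref{expansion}, with $\Phi_{\gamma_0}=\Phi_{\lambda_0}+H$.
\end{proof}

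\section{A basis of Gevrey solutions given by integrals}

We first compute \eqref{moments} at the point $q=(0,\dots,0,\xi,0)$ of $U$.

\begin{lemma}\label{gamma}
Let $P_0(z)=1$ and $P_\ell(z)=z^\ell-1$ for $1\leq\ell\leq a$. For each path $\gamma_\ell$ of Proposition \ref{solutions} and each $k=Au>\Re\beta$,
\[
(\partial^u\Phi_{\gamma_\ell})(q)=\frac{e^{i\alpha_0(k-\beta)}}{a}\,\Gamma\Bigl(\frac{k-\beta}{a}\Bigr)\,P_\ell\bigl(e^{2\pi i(k-\beta)/a}\bigr).
\]
\end{lemma}

\begin{proof}
At $q$ the integrand of \eqref{moments} is $t^{k-\beta-1}e^{\xi t^a}$. Let $R_\ell$ be its integral from $0$ to infinity along $\arg t=\theta_\ell$. The integral along $\gamma_0$ is $R_0$. For $\ell\geq1$ the integral along $\gamma_\ell$ is $R_\ell-R_0$, since $k>\Re\beta$ allows us to shrink the circular arc to the origin. By \eqref{cos} and $|\theta_\ell-\alpha_\ell|<\frac{\pi}{2a}$, we may turn the half line in $R_\ell$ to the direction $\alpha_\ell$. Thus
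\[
R_\ell=e^{i\alpha_\ell(k-\beta)}\int_0^{+\infty}r^{k-\beta-1}e^{-r^a}dr=\frac{e^{i\alpha_\ell(k-\beta)}}{a}\,\Gamma\Bigl(\frac{k-\beta}{a}\Bigr),
\]
and it remains to substitute $\alpha_\ell=\alpha_0+2\pi\ell/a$.
\end{proof}

We can now state and prove the theorem of Castro-Jim\'enez and Granger. The notations $I_\gamma$ and $\Phi_\gamma$ are extended to linear combinations of paths.

\begin{theorem}\label{main}
Let $\beta\in\CC$ and let the directions $\xi,\eta$ be arbitrary. With the paths and sectors of Subsection \ref{paths}, let $E$ be the $a$-dimensional vector space whose basis consists of
\begin{enumerate}
\item the rapid decay cycles $\gamma_1,\dots,\gamma_a$, if $\beta\notin\ZZ\setminus\NN A$;
\item the half line $\gamma_0$ and the rapid decay cycles $\gamma_1,\dots,\gamma_{a-1}$, if $\beta\in\ZZ\setminus\NN A$.
\end{enumerate}
For each $\gamma\in E$ the integral $I_\gamma$ is a holomorphic solution of $\cM_A(\beta)$ on $\CC^{n-2}\times S_{n-1}\times S_n$, with an asymptotic expansion $\Phi_\gamma$ as $x_n\to0$. The map
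\[
E\longrightarrow\cH om_{\cD_X}\bigl(\cM_A(\beta),\cO_{\widehat{X|Y}}(s)\bigr)_p,\qquad\gamma\longmapsto\Phi_\gamma,
\]
is an isomorphism for all $s\geq a_n/a_{n-1}$ and all $p\in U$. This applies to any given point $p\in Y\setminus Z$, by taking $\xi=p_{n-1}/|p_{n-1}|$.
\end{theorem}

\begin{proof}
Proposition \ref{solutions} gives the assertion on $I_\gamma$ and shows that the map is well defined. By Proposition \ref{bound} it suffices to prove that it is injective.

Let $\gamma=\sum_{\ell=0}^ac_\ell\gamma_\ell\in E$, where $c_0=0$ in case (1) and $c_a=0$ in case (2). Suppose that the germ of $\Phi_\gamma$ at $p$ is zero. The coefficients of $\Phi_\gamma$ are holomorphic on the connected set $U$, so its germ at $q$ is zero as well. By Lemma \ref{gamma}, the polynomial $P=\sum c_\ell P_\ell$ vanishes at $e^{2\pi i(k-\beta)/a}$ for all large integers $k$. These numbers are the $a$ distinct roots of $z^a-e^{-2\pi i\beta}$. Since $\deg P\leq a$, we get $P=c_a(z^a-e^{-2\pi i\beta})$, that is,
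\[
c_\ell=0\quad(0<\ell<a),\qquad c_0=(1-e^{-2\pi i\beta})\,c_a .
\]
If $\beta\in\ZZ\setminus\NN A$, then $c_a=0$, and hence $c_0=0$. If $\beta\notin\ZZ$, then $c_0=0$, and hence $c_a=0$. If $\beta\in\NN A$, then $\gamma=c_a\gamma_a$ and the integrand is single valued. As $\theta_a=\theta_0+2\pi$, the two half lines of $\gamma_a$ cancel and only the unit circle remains. The residue theorem gives $\Phi_{\gamma_a}=I_{\gamma_a}=2\pi i\,h_\beta\neq0$, so again $c_a=0$. In all three cases $\gamma=0$.
\end{proof}

\begin{remark}
1) The theorem contains the equality $\dim\Sol_p(s)=a$ of \cite{FC}. Together with Proposition \ref{bound}, it also shows that every solution in $\CC[[x-p]]$, for $p\in Y\setminus Z$, is a Gevrey series along $Y$ of order at most $b/a$.

2) As in \cite{CG}, the space $E$ depends on the directions chosen for $x_{n-1}$ and $x_n$. For the negative real axes, $\xi=\eta=-1$, we may take $\alpha_0=\theta_0=0$. The exceptional path is then $[0,+\infty[$, the one used there.
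\end{remark}

\begin{thebibliography}{CFKT}

\bibitem[Ad]{Ad} A.~Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

\bibitem[Be]{Be} M.~Bertola, \emph{Bilinear semi-classical moment functionals and their integral representation}, arXiv:math/0205160.

\bibitem[BH]{BH} L.~A.~Borisov and R.~P.~Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, arXiv:1011.5720.

\bibitem[CFG]{CFG} F.-J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez and M.~Granger, \emph{Gevrey expansions of hypergeometric integrals II}, Int. Math. Res. Not. (2021); arXiv:1904.07584.

\bibitem[CFKT]{CFKT} F.-J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez, T.~Koike and N.~Takayama, \emph{Irregular modified $A$-hypergeometric systems}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1207.1533.

\bibitem[CG]{CG} F.-J.~Castro-Jim\'enez and M.~Granger, \emph{Gevrey expansions of hypergeometric integrals I}, Int. Math. Res. Not. (2015); arXiv:1212.1410. Numbers refer to the arXiv version.

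\bibitem[ET]{ET} A.~Esterov and K.~Takeuchi, \emph{Confluent $A$-hypergeometric functions and rapid decay homology cycles}, Amer. J. Math. \textbf{137} (2015), 365--409.

\bibitem[F]{F} M.-C.~Fern\'andez-Fern\'andez, \emph{Irregular hypergeometric $\cD$-modules}, Adv. Math. \textbf{224} (2010), 1735--1764.

\bibitem[FC]{FC} M.-C.~Fern\'andez-Fern\'andez and F.-J.~Castro-Jim\'enez, \emph{Gevrey solutions of the irregular hypergeometric system associated with an affine monomial curve}, Trans. Amer. Math. Soc. \textbf{363} (2011), 923--948.

\bibitem[GGZ]{GGZ} I.~M.~Gelfand, M.~I.~Graev and A.~V.~Zelevinsky, \emph{Holonomic systems of equations and series of hypergeometric type}, Dokl. Akad. Nauk SSSR \textbf{295} (1987), 14--19.

\bibitem[GZK]{GZK} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~2, 12--26.

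\bibitem[Hi]{Hi} M.~Hien, \emph{Periods for flat algebraic connections}, Invent. Math. \textbf{178} (2009), 1--22.

\end{thebibliography}

\end{document}
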